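\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\newtheorem{introdefinition}{Definition}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introtheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
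\newcommand{\AutBichon}{\Aut^+_{\mathrm{Bic}}}

\begin{document}

\title{Quantum Symmetries of Compact Spaces via Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the quantum symmetries of classical compact spaces
come from finite hypergraphs whose edges are linear subspaces. In particular,
a compact matrix quantum group acts faithfully on a compact Hausdorff space
if and only if it is a subgroup of a free wreath product $O_n \wr_* S_N^+$.
It follows that ergodic actions on connected spaces are classical, which
answers a question of Huang. Further, we extend Goswami's rigidity theorem
from smooth actions to continuous actions of finite type on closed topological
manifolds, and we answer a question of Faroß on hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In~\cite{wang98}, Wang discovered that a classical space can have
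non-classical symmetries. For $N \geq 4$, the largest compact quantum group in
the sense of Woronowicz~\cite{woronowicz87} which acts on $N$ points is not a
group. It is the quantum permutation group $S_N^+$, whose $C^*$-algebra is
generated by a universal \textit{magic unitary}, i.e.\ by elements $u_{ef}$ with
\[
  u_{ef} = u_{ef}^* = u_{ef}^2, \qquad
  \sum_{c=1}^N u_{ec} = \sum_{c=1}^N u_{cf} = 1
  \qquad (1 \leq e, f \leq N).
\]
Bichon~\cite{bichon03} and Banica~\cite{banica05} obtained many subgroups of
$S_N^+$ from finite graphs, and Faroß~\cite{faross24} extended the construction
to hypergraphs. His quantum group has one magic unitary for the vertices and
one for the edges, and the two are linked by the incidence matrices.

For infinite compact spaces, the known results point in two directions.
On the one hand, Huang~\cite{huang13} constructed faithful actions of $S_N^+$ on
connected spaces by gluing together $N$ copies of one space. These actions are
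not ergodic, and he asked whether a non-classical quantum group can act
faithfully and ergodically on a connected space. On the other hand, there are
rigidity theorems under additional assumptions. Etingof-Walton~\cite{etingof14}
treated semisimple Hopf algebras acting on commutative domains, and
Etingof-Goswami-Mandal-Walton~\cite{etingof17} treated algebras whose generators
satisfy no quadratic relations besides commutativity.
Goswami-Joardar~\cite{goswami18} excluded isometric quantum symmetries of
compact connected Riemannian manifolds, and Goswami~\cite{goswami20} extended
this to all smooth actions, see also~\cite{chirvasitu20}.

In this paper, we prove a structure theorem for actions on arbitrary compact
spaces, which accounts for both directions.

\subsection{Quantum symmetries of compact spaces}

Our starting point is the incidence relation of Faroß, in which we replace
subsets by subspaces. A \textit{Euclidean hypergraph} $\Gamma$ is a finite
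family ${(L_e)}_{e \in E}$ of distinct linear subspaces which span $\R^n$.
We write $P_e$ for the orthogonal projection onto the edge $L_e$.

\begin{introdefinition}[Definition~\ref{def:qaut}]
The quantum group $\Aut^+(\Gamma)$ is given by the universal unital
$C^*$-algebra generated by the entries of an $n \times n$ matrix $v$ and an
$E \times E$ matrix $u$, such that
\begin{enumerate}
\item $v$ is orthogonal and $u$ is a magic unitary,
\item $v^t P_e v = \sum_{f \in E} P_f \, u_{ef}$ for all $e \in E$,
\item the entries of $P_e v$ commute with each other for every $e \in E$.
\end{enumerate}
\end{introdefinition}

Thus, the edges are exchanged by a quantum permutation, while each single edge
is moved by classical isometries. This quantum group acts on the union of the
unit balls of the edges. Our main result says that there is no other source of
quantum symmetry on compact spaces.

\begin{introtheorem}[Theorem~\ref{thm:main}]
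For a compact matrix quantum group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ acts faithfully on a compact Hausdorff space.
\item $G \subseteq \Aut^+(\Gamma)$ for a Euclidean hypergraph $\Gamma$.
\item $G \subseteq O_n \wr_* S_N^+$ for some $n$ and $N$.
\end{enumerate}
\end{introtheorem}

Here, $O_n$ is the classical orthogonal group and $\wr_*$ is the free wreath
product of Bichon~\cite{bichon04}. The actions themselves are described as well.
Every action of a compact quantum group on a compact Hausdorff space is an
inverse limit of actions on invariant subsets of Euclidean hypergraphs, see
Remark~\ref{rem:inverse-limit}.

The main step concerns an arbitrary orthogonal representation $v$. We show in
Theorem~\ref{thm:classical-vectors} that the vectors $x \in \R^n$ for which the
entries of $xv$ commute form a finite union of linear subspaces. This rests on a
quadratic estimate for commutators, which requires no regularity of the space
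or of the action.

\subsection{Rigidity of connected spaces}

An action is classical as soon as the space fits into a single edge.
We verify this in three situations. An action on $X$ is said to be of
\textit{finite type} if some finite-dimensional invariant space of continuous
functions separates the points of $X$.

\begin{introtheorem}[Theorem~\ref{thm:rigidity}, Theorem~\ref{thm:manifold}]
Let a compact quantum group $G$ act faithfully on a compact Hausdorff space $X$.
Then $G$ is a classical group in each of the following cases.
\begin{enumerate}
\item The action is algebraic on a dense $*$-subalgebra of $C(X)$ without zero
divisors.
\item $X$ is connected and the action is ergodic.
\item $X$ is a closed connected topological manifold and the action is of
finite type.
\end{enumerate}
\end{introtheorem}

The first part is an analogue of the theorem of Etingof-Walton for infinite
quantum groups, and it allows singular varieties. The second part answers the
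question of Huang. The third part contains Goswami's theorem for closed
manifolds, since smooth actions are of finite type. It also covers wild actions.
For instance, every continuous action of a finite quantum group or a compact Lie
group on a closed manifold is of finite type. We do not settle the case of
manifolds without this assumption, which is tied to the Hilbert-Smith problem,
see Section~\ref{sec:questions}.

\subsection{Hypergraphs and graphs}

Faroß asked in~\cite[Section 6]{faross24} whether hypergraphs produce any
quantum groups beyond those which Bichon attached to graphs. We show that they
do, by determining all finite spaces on which a particular quantum group acts.

\begin{introtheorem}[Theorem~\ref{thm:not-bichon}]
There is a hypergraph on $16$ vertices whose quantum automorphism group in the
sense of Faroß is not isomorphic to $\AutBichon(Y)$ for any simple or directed
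graph $Y$.
\end{introtheorem}

\subsection*{Overview of the article}

Section~\ref{sec:preliminaries} collects the required facts on quantum groups
and topology. In Section~\ref{sec:hypergraphs}, we introduce the quantum
automorphism groups of Euclidean hypergraphs, and in
Section~\ref{sec:vectors}, we attach a family of edges to every orthogonal
representation. Section~\ref{sec:actions} contains the applications to compact
spaces and manifolds. We compare hypergraphs with graphs in
Section~\ref{sec:graphs} and close with some questions in
Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notations}

Elements of $\R^n$ are row vectors. A square matrix $v$ over a unital
$*$-algebra is \textit{orthogonal} if its entries are self-adjoint and
$v v^t = v^t v = 1$. In this case, ${(xv)}_j := \sum_i x_i v_{ij}$ satisfies
\begin{equation}\label{eq:inner}
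  \sum_{j=1}^n {(xv)}_j {(yv)}_j = \langle x, y \rangle \, 1
  \qquad \forall x, y \in \R^n.
\end{equation}
The matrix $v^{\otimes k}$ has the entries $v_{i_1 j_1} \cdots v_{i_k j_k}$.
Both $v^{\otimes k}$ and its transpose are unitary. Linear maps are applied to
matrices entrywise, and $[a,b] := ab - ba$.

\subsection{Compact quantum groups and their actions}

We refer to~\cite{neshveyev13} for the following facts. A compact quantum group
$G$ has a unique dense Hopf $*$-subalgebra $\OO(G) \subseteq C(G)$, with
comultiplication $\Delta$ and counit $\varepsilon$. The Haar state $h$ is
faithful on $\OO(G)$, and $C_r(G)$ denotes the image of $C(G)$ in its GNS
representation. A \textit{representation} is an invertible matrix $v$ over
$\OO(G)$ with $\Delta(v_{ij}) = \sum_k v_{ik} \otimes v_{kj}$. We call $G$ a
\textit{compact matrix quantum group} if $\OO(G)$ is finitely generated, and
\textit{classical} if $C(G)$ is commutative. If $\OO(G)$ is generated by the
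entries of an orthogonal representation, then $h$ is a trace. We write
$G \subseteq H$ if there is a surjective unital $*$-homomorphism
$C(H) \to C(G)$ which respects the comultiplications.

\begin{definition}\label{def:action}
An \textit{action} of $G$ on a compact Hausdorff space $X$ is a unital
$*$-homomorphism $\alpha \colon C(X) \to C(X) \otimes C(G)$, such that
\begin{enumerate}
\item $(\alpha \otimes \id) \circ \alpha = (\id \otimes \Delta) \circ \alpha$,
\item $\alpha$ is \textit{algebraic} on some dense unital $*$-subalgebra $\B$,
i.e.\ it maps $\B$ into the algebraic tensor product $\B \otimes \OO(G)$ and
$(\id \otimes \varepsilon) \circ \alpha|_\B = \id$.
\end{enumerate}
The action is \textit{faithful} if the elements $\alpha(f)(x)$ with
$f \in C(X)$ and $x \in X$ generate $C(G)$. It is \textit{ergodic} if only
constant functions satisfy $\alpha(f) = f \otimes 1$. It is of
\textit{finite type} if $\B$ can be chosen to contain finitely many functions
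which separate the points of $X$.
\end{definition}

By~\cite[Theorem 3.1]{wang98}, the coefficients of an action on a finite set
form a magic unitary. The basic example with infinite orbits is the following.

\begin{definition}[\cite{bichon04}]
The \textit{free wreath product} $O_n \wr_* S_N^+$ is given by the universal
unital $C^*$-algebra generated by an $N \times N$ magic unitary $u$ and
orthogonal $n \times n$ matrices $g^{(1)}, \ldots, g^{(N)}$, such that for every
$e$ the entries of $g^{(e)}$ commute with each other and with all $u_{ef}$.
Its fundamental representation is the block matrix ${(g^{(e)} u_{ef})}_{e,f}$.
\end{definition}

This representation defines a faithful action on the disjoint union of $N$
copies of the unit sphere of $\R^n$.

\subsection{Real algebraic sets and manifolds}\label{sec:topology}

We use two facts from~\cite{bochnak98}.
\begin{enumerate}
\item[(A1)] An algebraic subset of $\R^n$ has finitely many irreducible
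components. Each of them contains a Zariski dense subset which is an analytic
submanifold, analytically diffeomorphic to a ball.
\item[(A2)] (Hardt's theorem) Let $Z$ be an algebraic set and
$F \colon Z \to \R^N$ a polynomial map. Then $\R^N$ is a finite disjoint union
of semialgebraic sets $S$, such that $F^{-1}(S)$ is homeomorphic over $S$ to
$S \times \Phi_S$ for a semialgebraic set $\Phi_S$.
\end{enumerate}

The remaining facts are only needed in Section~\ref{sec:manifolds},
see~\cite{bredon97, hurewicz35, hurewicz41}. All spaces in them are locally
compact, separable and metrizable. Manifolds have no boundary, $\dim$ is the
covering dimension and $H_c^*$ is sheaf cohomology with compact supports.
\begin{enumerate}
\item[(T1)] If $C \subseteq Y$ is closed, then
$H^m_c(Y \setminus C) \to H^m_c(Y) \to H^m_c(C)$ is exact.
If $\dim Y < m$, then $H^m_c(Y) = 0$.
\item[(T2)] Let $M$ be a connected $m$-manifold and use the coefficients $\Z$ or
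$\Z/2$. Then $H^m_c(M)$ is generated by the class of any open ball, and
$H^m_c(C) = 0$ for every proper closed subset $C$. Further,
$H^m_c(M; \Z/2) = \Z/2$, and $H^m_c(M; \Z) = \Z$ if $M$ is oriented.
\item[(T3)] A nowhere dense subset of an $m$-manifold has dimension less than
$m$, and so does a countable union of compact sets of dimension less than $m$.
If $K \neq \emptyset$ is compact, then $\dim (K \times [0,1]) = \dim K + 1$.
\end{enumerate}

\section{Quantum symmetries of Euclidean hypergraphs}\label{sec:hypergraphs}

\subsection{Quantum automorphism groups}

We first define the quantum groups which will serve as universal examples.

\begin{definition}
A \textit{Euclidean hypergraph} $\Gamma$ is a finite family
${(L_e)}_{e \in E}$ of distinct linear subspaces which span $\R^n$.
Its \textit{realization} is the compact space
\[
  \abs{\Gamma} := \bigcup_{e \in E} \{ x \in L_e \mid \abs{x} \leq 1 \}.
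\]
\end{definition}

\begin{definition}\label{def:qaut}
Let $\Gamma$ be a Euclidean hypergraph and $P_e$ the orthogonal projection onto
$L_e$. Let $\A$ be the universal unital $C^*$-algebra generated by the entries
of $v = {(v_{ij})}_{i,j=1}^n$ and $u = {(u_{ef})}_{e,f \in E}$, such that
\begin{enumerate}
\item\label{rel:1} $v$ is orthogonal and $u$ is a magic unitary,
\item\label{rel:2} $v^t P_e v = \sum_{f \in E} P_f \, u_{ef}$ for all $e \in E$,
\item\label{rel:3} the entries of $P_e v$ commute with each other for every
$e \in E$.
\end{enumerate}
We call $\Aut^+(\Gamma) := (\A, v \oplus u)$ the \textit{quantum automorphism
group} of $\Gamma$.
\end{definition}

\begin{remark}\label{rem:relations}
Define the incidence matrix of $\Gamma$ by $A_{(k,l),e} := {(P_e)}_{kl}$.
Then Relation~\ref{rel:2} reads $A^t v^{\otimes 2} = u A^t$. Since
$v^{\otimes 2}$ and $u$ are unitary, this is equivalent to
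$v^{\otimes 2} A = A u$, that is, to
\begin{equation}\label{eq:adjoint}
  v P_f v^t = \sum_{e \in E} P_e \, u_{ef} \qquad \forall f \in E.
\end{equation}
Suppose that each $L_e$ is the coordinate subspace of a set
$e \subseteq \{1, \ldots, n\}$ and that $v$ is a magic unitary. Then
\eqref{eq:adjoint} becomes $\sum_{j \in f} v_{ij} = \sum_{e \ni i} u_{ef}$, which
is the relation of~\cite{faross24} for an undirected hypergraph.
Relation~\ref{rel:3} is the counterpart of the commutation along edges
in~\cite{bichon03}.
\end{remark}

Computations in $\A$ can be done one edge at a time, using characters.

\begin{lemma}\label{lem:characters}
Let $\A_e \subseteq \A$ be the commutative unital $C^*$-algebra generated by the
entries of $P_e v$. Then $u_{ef} \in \A_e$ for all $f \in E$. If $\chi$ is a
character of $\A_e$ with $\chi(u_{ef}) = 1$, then $g := \chi(P_e v)$ satisfies
$g g^t = P_e$ and $g^t g = P_f$. In particular,
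$u_{ef} P_e v = u_{ef} P_e v P_f$.
\end{lemma}
\begin{proof}
Choose real polynomials $q_f$ in the entries of an $n \times n$ matrix with
$q_f(P_c) = \delta_{cf}$ for all $c, f \in E$. Relation~\ref{rel:2} gives
$u_{ef} = q_f({(P_e v)}^t (P_e v)) \in \A_e$. The two equations for $g$ are the
images of $P_e v v^t P_e = P_e$ and of Relation~\ref{rel:2}. They imply
$g = g P_f$, and the last claim follows since characters separate the elements
of $\A_e$.
\end{proof}

\begin{proposition}\label{prop:acts}
$\Aut^+(\Gamma)$ is a compact matrix quantum group. It acts faithfully on
$\abs{\Gamma}$ via $\alpha(f)(x) = f(xv)$.
\end{proposition}
\begin{proof}
Relations~\ref{rel:1} and~\ref{rel:2} are intertwiner relations, so they are
preserved by the usual formula for $\Delta$. For Relation~\ref{rel:3},
Lemma~\ref{lem:characters} yields
\[
  \sum_k {(P_e v)}_{ik} \otimes v_{kj}
  = \sum_{f \in E} \sum_k u_{ef} {(P_e v)}_{ik} \otimes {(P_f v)}_{kj}.
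\]
These elements lie in the commutative algebra
$\bigoplus_f u_{ef} \A_e \otimes \A_f$. Hence, $\Delta$ exists.

Let $x \in \abs{\Gamma}$. By Lemma~\ref{lem:characters}, the entries of $xv$
commute and their joint spectrum lies in $\abs{\Gamma}$. Thus, $\alpha$ is a
contractive $*$-homomorphism on polynomial functions and extends to
$C(\abs{\Gamma})$. It is an action because $v$ is a representation, and it is
faithful because the edges span $\R^n$.
\end{proof}

\subsection{Embedding into a free wreath product}

Next, we pull the edges apart.

\begin{proposition}\label{prop:wreath}
If $\Gamma$ is a Euclidean hypergraph in $\R^n$ with $N$ edges, then
$\Aut^+(\Gamma) \subseteq O_n \wr_* S_N^+$.
\end{proposition}
\begin{proof}
Let $d_e := \dim L_e$ and let $B_e$ be a $d_e \times n$ matrix whose rows form an
orthonormal basis of $L_e$, such that $P_e = B_e^t B_e$.
By Lemma~\ref{lem:characters}, we have $u_{ef} = 0$ if $d_e \neq d_f$.
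Put $w_{ef} := 0$ in this case and
\[
  w_{ef} := u_{ef} \, (B_e v B_f^t \oplus 1_{n - d_e})
\]
otherwise. The matrix $g^{(e)} := \sum_f w_{ef}$ has entries in $\A_e$, and its
image under every character of $\A_e$ is orthogonal. Hence, $u$ and the
$g^{(e)}$ define a $*$-homomorphism $C(O_n \wr_* S_N^+) \to \A$, which sends the
fundamental representation to ${(w_{ef})}_{e,f}$. It is surjective, because
\[
  B_e v = \sum_{f \in E} (u_{ef} B_e v B_f^t) B_f
\]
and the edges span $\R^n$. Finally, write $a \mathbin{\dot\otimes} b$ for the
matrix with entries $\sum_k a_{ik} \otimes b_{kj}$. Using
$u_{ec} B_e v = u_{ec} B_e v B_c^t B_c$, we obtain
\begin{align*}
  \Delta(u_{ef} B_e v B_f^t)
  &= \sum_{c \in E} (u_{ec} B_e v) \mathbin{\dot\otimes} (u_{cf} v B_f^t) \\
  &= \sum_{c \in E} (u_{ec} B_e v B_c^t) \mathbin{\dot\otimes} (u_{cf} B_c v B_f^t).
\end{align*}
Thus, $\Delta(w_{ef}) = \sum_c w_{ec} \mathbin{\dot\otimes} w_{cf}$ and our map
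respects the comultiplications.
\end{proof}

\section{The hypergraph of a representation}\label{sec:vectors}

\noindent Throughout this section, $v$ is an orthogonal $n \times n$
representation of a compact quantum group $G$. After passing to the subalgebra
generated by the entries of $v$, we assume that they generate $\OO(G)$.
Then $h$ is a faithful trace on $\OO(G)$, and we write
$\norm{a}_2 := h(a^*a)^{1/2}$.

\begin{definition}
A vector $x \in \R^n$ is \textit{classical} if the entries of $xv$ commute.
We denote the set of classical vectors by $\Cl(v)$.
\end{definition}

The set $\Cl(v)$ is defined by quadratic equations, so it is algebraic.

\subsection{Commutation along analytic curves}

For two classical vectors $x$ and $y$, the commutators between $xv$ and $yv$ are
obviously of order $\abs{x - y}$. Our key observation is that they are smaller.

\begin{lemma}\label{lem:quadratic}
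For all $x, y \in \Cl(v)$ and all $i, j$, we have
\[
  \norm{[{(yv)}_i, {(xv)}_j]}_2 \leq 2 \abs{x - y}^2.
\]
\end{lemma}
\begin{proof}
Let $a := xv$, $b := yv$ and $r := \abs{x - y}$. Define operators on $\OO(G)$ by
$D_i \xi := a_i \xi - \xi b_i$. They commute since $x$ and $y$ are classical, and
they are symmetric with respect to $\norm{\cdot}_2$ since $h$ is a trace.
By \eqref{eq:inner},
\[
  \sum_i D_i^2 1 = \sum_i (a_i^2 - 2 a_i b_i + b_i^2) = r^2 \, 1.
\]
Therefore,
\[
  \sum_{i,j} \norm{D_i D_j 1}_2^2
  = h \Big( \Big( \sum_i D_i^2 \Big)^2 1 \Big) = r^4.
\]
Since $b_i$ and $b_j$ commute, we also have
\[
  D_i D_j 1 = a_i (a_j - b_j) - (a_j - b_j) b_i
  = (a_i - b_i)(a_j - b_j) + [b_i, a_j].
\]
The entries of $a - b = (x - y) v$ have operator norm at most $r$ by
\eqref{eq:inner}, and the claim follows.
\end{proof}

The estimate says that $xv$ commutes with its first derivatives. The strategy of
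passing from there to all higher derivatives is due to
Goswami-Joardar~\cite{goswami18}. Here, it can be carried out along a single
curve.

\begin{lemma}\label{lem:analytic}
Let $t \mapsto x(t) \in \Cl(v)$ be a real analytic curve defined on an open
interval. Then the entries of $x(s)v$ commute with the entries of $x(t)v$ for
all $s$ and $t$.
\end{lemma}
\begin{proof}
The functions $a_i(t) := {(x(t)v)}_i$ are analytic with values in a
finite-dimensional space. We show by induction on $k$ that
\begin{equation}\label{eq:derivatives}
  [a_i^{(p)}(t), a_j^{(q)}(t)] = 0
  \qquad \text{for all $i$, $j$, $t$ and $p + q = k$.}
\end{equation}
This holds for $k = 0$ by assumption. For $k = 1$, we apply
Lemma~\ref{lem:quadratic} to $x(s)$ and $x(t)$, divide by $\abs{s - t}$ and let
$s \to t$.

Let $k \geq 2$ and fix $i$, $j$. Differentiating the relations of order $k - 1$
shows that the commutators in \eqref{eq:derivatives} all agree up to sign.
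In particular,
\[
  c := [a_i, a_j^{(k)}] = - [a_i', a_j^{(k-1)}].
\]
By induction, $a_i$ commutes with both $a_i'$ and $a_j^{(k-1)}$, so it commutes
with $c$. Since $a_i$ is self-adjoint and $h$ is a trace, we obtain
\[
  \norm{c}_2^2 = h(c^* [a_i, a_j^{(k)}]) = h([c^*, a_i] \, a_j^{(k)}) = 0.
\]
This proves \eqref{eq:derivatives}. Consequently, the analytic function
$t \mapsto [a_i(s), a_j(t)]$ vanishes to infinite order at $t = s$, so it is zero.
\end{proof}

\begin{proposition}\label{prop:linear}
Every irreducible component $Z$ of $\Cl(v)$ is a linear subspace, and the entries
of $xv$ commute with the entries of $yv$ for all $x, y \in Z$.
\end{proposition}
\begin{proof}
Let $D \subseteq Z$ be a Zariski dense analytic ball as in (A1). Any two points
of $D$ lie on an analytic curve in $D$. By Lemma~\ref{lem:analytic} and
bilinearity, the entries of $xv$ and $yv$ commute for all $x, y$ in the linear
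span $L$ of $D$. Thus, $Z \subseteq L \subseteq \Cl(v)$. Since $L$ is
irreducible, we have $Z = L$.
\end{proof}

\subsection{Orbits of idempotent states}

To see that $G$ permutes these subspaces, we need some information on orbits.
For later use, we work with any state $\varphi$ on $C_r(G)$ which is
\textit{idempotent}, i.e.\ $(\varphi \otimes \varphi) \circ \Delta = \varphi$ on
$\OO(G)$. For $x \in \Cl(v)$, let $\mu_x$ be the probability measure on $\R^n$
given by
\[
  \int f \, d\mu_x = \varphi(f(xv)),
\]
and denote its support by $[x]$. This is a subset of the joint spectrum of $xv$
in $C_r(G)$, which lies on the sphere of radius $\abs{x}$. For $\varphi = h$, the
sets $[x]$ are the orbits studied in~\cite{huang16}.

\begin{lemma}\label{lem:classes}
Let $x, y \in \Cl(v)$. Then $y \in [x]$ if and only if $\mu_y = \mu_x$.
In this case, $\mu_x(\{y\}) = \mu_x(\{x\})$. In particular, $x \in [x]$, and
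$y \in [x]$ implies $x \in [y]$.
\end{lemma}
\begin{proof}
Fix $k \geq 1$ and let $U := v^{\otimes k}$. The matrix $Q := \varphi(U)$ is an
idempotent contraction and hence an orthogonal projection. We have
\begin{equation}\label{eq:moments}
  \int w^{\otimes k} \, d\mu_x(w) = x^{\otimes k} Q.
\end{equation}
Thus, $\mu_y = \mu_x$ if and only if $y^{\otimes k} Q = x^{\otimes k} Q$ for
every $k$.

The Schwarz inequality for completely positive maps, applied to $UQ$, gives
$\varphi(U Q U^*) \geq Q$. Both sides have the same trace since $U^t$ is
unitary, so they are equal. Therefore,
\[
  \int \abs{w^{\otimes k} Q}^2 \, d\mu_x(w) = \abs{x^{\otimes k} Q}^2.
\]
Together with \eqref{eq:moments}, this shows that $w \mapsto w^{\otimes k} Q$ has
mean $x^{\otimes k} Q$ and variance zero. Hence, $y \in [x]$ implies
$\mu_y = \mu_x$.

Let $z \in \R^n$ be any vector with $z^{\otimes k} Q = x^{\otimes k} Q$ for every
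$k$. By \eqref{eq:moments},
\[
  \int \langle z, w \rangle^k \, d\mu_x(w) = \abs{x^{\otimes k} Q}^2.
\]
So the distribution $\nu$ of $\langle z, \cdot \rangle$ under $\mu_x$ does not
depend on $z$. Choosing $z \in [x]$ shows that $\abs{x}^2$ lies in the support of
$\nu$. If $\mu_y = \mu_x$, then $\abs{y} = \abs{x}$ and we may also choose
$z = y$. On the sphere of radius $\abs{x}$, the function
$\langle y, \cdot \rangle$ takes the value $\abs{x}^2$ only at $y$. Thus,
$y \in [x]$ and $\mu_x(\{y\}) = \nu(\{\abs{x}^2\})$, which does not depend on $y$.
\end{proof}

\subsection{The quantum permutation of the edges}

We can now describe the set of classical vectors completely.

\begin{theorem}\label{thm:classical-vectors}
The irreducible components of $\Cl(v)$ are finitely many linear subspaces
${(L_e)}_{e \in E}$. There is a magic unitary representation
$u = {(u_{ef})}_{e,f \in E}$ of $G$, such that $v$ and $u$ satisfy the relations
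of Definition~\ref{def:qaut}.
\end{theorem}
\begin{proof}
The first statement and Relation~\ref{rel:3} hold by
Proposition~\ref{prop:linear}. Note that every linear subspace of $\R^n$ which is
contained in $\Cl(v)$ is contained in some $L_f$. Let $\NN_e \subseteq \OO(G)$ be
the commutative unital $*$-algebra generated by the entries of $P_e v$, and let
$\overline{\NN}_e$ be its closure in $C_r(G)$. We have
$\Delta(\NN_e) \subseteq \NN_e \otimes \OO(G)$.

Let $\chi$ be a character of $\overline{\NN}_e$ and $g := \chi(P_e v)$.
Then $g g^t = P_e$, so $g$ maps $L_e$ isometrically onto its row space $L_e g$.
For $x \in L_e$, the entries of
\[
  (xg) v = (\chi \otimes \id) \Delta(xv)
\]
commute. Hence, $L_e g \subseteq \Cl(v)$, and so $L_e g \subseteq L_f$ for some
$f \in E$.

We claim that $L_e g = L_f$. The real $n \times n$ matrices are the vectors of
the direct sum of $n$ copies of $v$, and both $P_e$ and $g$ are classical for
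this representation. We apply Lemma~\ref{lem:classes} to it with $\varphi = h$.
Since $h$ is faithful on $C_r(G)$, the supports in the lemma are the full joint
spectra. Thus, $g \in [P_e]$, and therefore $P_e \in [g]$. The entries of $gv$
lie in $\overline{\NN}_f$, so there is a character $\chi'$ of
$\overline{\NN}_f$ with $\chi'(gv) = P_e$. With $g' := \chi'(P_f v)$, this reads
$g g' = P_e$. By the previous paragraph,
\[
  L_e \subseteq L_f g' \subseteq \Cl(v).
\]
Since $L_e$ is a component, we get $L_e = L_f g'$. Hence, $\dim L_e = \dim L_f$,
which proves the claim.

It follows that $\chi(v^t P_e v) = g^t g = P_f$. In other words, the joint
spectrum of the entries of $v^t P_e v$ is contained in $\{P_f \mid f \in E\}$.
Choose real polynomials $q_f$ with $q_f(P_c) = \delta_{cf}$ and define
\[
  u_{ef} := q_f(v^t P_e v) \in \NN_e.
\]
For fixed $e$, these are projections with sum $1$ which satisfy
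Relation~\ref{rel:2}. These identities hold in $C_r(G)$ and hence in $\OO(G)$.
Further, $\varepsilon(u_{ef}) = \delta_{ef}$ and
\[
  \Delta({(v^t P_e v)}_{kl})
  = \sum_{i,j} {(v^t P_e v)}_{ij} \otimes v_{ik} v_{jl}
  = \sum_{c \in E} u_{ec} \otimes {(v^t P_c v)}_{kl}.
\]
Applying $q_f$ gives $\Delta(u_{ef}) = \sum_c u_{ec} \otimes u_{cf}$. Thus, $u$
defines an action of $G$ on the finite set $E$, so it is a magic unitary.
\end{proof}

\section{Actions on compact spaces}\label{sec:actions}

\subsection{The structure theorem}

Let $\alpha$ be an action of a compact quantum group $G$ on a compact Hausdorff
space $X$, which is algebraic on $\B$. We first recall the standard way of
linearizing it, compare~\cite{chirvasitu20, huang16}.

\begin{lemma}\label{lem:linearize}
Every finite subset of $\B$ lies in the span of the components of a map
$\xi = (\xi_1, \ldots, \xi_n) \colon X \to \R^n$ with linearly independent
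$\xi_i \in \B$, such that
\[
  \alpha(\xi_j) = \sum_i \xi_i \otimes v_{ij}
\]
for an orthogonal representation $v$. The set $\xi(X)$ spans $\R^n$, it lies in
$\Cl(v)$, and it contains the joint spectrum of $xv$ for every $x \in \xi(X)$.
\end{lemma}
\begin{proof}
Since $\B$ is an $\OO(G)$-comodule, the given set lies in a finite-dimensional
subcomodule $V$, which we may assume to be closed under complex conjugation.
Choose a finite set $X_0 \subseteq X$ on which no non-zero element of $V$
vanishes, and define
\[
  \omega(f) := \sum_{p \in X_0} h(\alpha(f)(p)).
\]
This is a positive functional with $(\omega \otimes \id)\alpha(f) = \omega(f) 1$.
If $f \in V$ and $\omega(\abs{f}^2) = 0$, then $\alpha(f)(p) = 0$ for all
$p \in X_0$, and applying $\varepsilon$ gives $f = 0$. Hence, $\omega$ defines an
inner product on $V$, and we can choose an orthonormal basis $\xi_i$ of real
functions. The coefficients $v_{ij}$ are self-adjoint and form a representation.
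The invariance of $\omega$ gives $v^t v = 1$, and since $v$ is invertible, it is
orthogonal. Finally, $\xi(p) v$ is the image of $(\xi_1, \ldots, \xi_n)$ under
the $*$-homomorphism $f \mapsto \alpha(f)(p)$, which implies the last two claims.
\end{proof}

We call such a pair $(\xi, v)$ a \textit{linearization}. The linearizations are
directed by the inclusion of the spaces $V$. If $\alpha$ is faithful, then the
entries of all the matrices $v$ generate a dense Hopf $*$-subalgebra, which is
therefore $\OO(G)$.

\begin{theorem}\label{thm:main}
For a compact matrix quantum group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ acts faithfully on a compact Hausdorff space.
\item $G \subseteq \Aut^+(\Gamma)$ for a Euclidean hypergraph $\Gamma$.
\item $G \subseteq O_n \wr_* S_N^+$ for some $n$ and $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Since $\OO(G)$ is finitely generated, it is generated by the entries
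of $v$ for a single linearization $(\xi, v)$. By Lemma~\ref{lem:linearize}, the
set $\Cl(v)$ spans $\R^n$. By Theorem~\ref{thm:classical-vectors}, its components
form a Euclidean hypergraph $\Gamma$, and the representations $v$ and $u$ define
a surjection $C(\Aut^+(\Gamma)) \to C(G)$ which respects the comultiplications.
This shows (2). Next, (2) implies (3) by Proposition~\ref{prop:wreath}. Finally,
the faithful action of $O_n \wr_* S_N^+$ on $N$ spheres restricts to a faithful
action of every subgroup, so (3) implies (1).
\end{proof}

\begin{remark}\label{rem:inverse-limit}
The same argument describes every action of an arbitrary compact quantum group.
The space $X$ is the inverse limit of the spaces $\xi(X)$ over all
linearizations. After rescaling, $\xi(X)$ is a closed $G$-invariant subset of
$\abs{\Gamma}$, where $\Gamma$ consists of the components of $\Cl(v)$. On this
subset, $G$ acts through $\Aut^+(\Gamma)$ as in Proposition~\ref{prop:acts}.
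\end{remark}

\subsection{Domains and ergodic actions}

Two rigidity results follow directly.

\begin{theorem}\label{thm:rigidity}
Let a compact quantum group $G$ act faithfully on a compact Hausdorff space $X$.
Then $G$ is classical if one of the following holds.
\begin{enumerate}
\item The action is algebraic on a dense unital $*$-subalgebra $\B$ without zero
divisors.
\item $X$ is connected and the action is ergodic.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\xi, v)$ be a linearization, and let $L_e$ and $u$ be as in
Theorem~\ref{thm:classical-vectors}. It suffices to show that
$\xi(X) \subseteq L_e$ for some $e$. Indeed, then $P_e = 1$, so the entries of
$v$ commute, and this holds for every linearization.

In the first case, consider the functions $\abs{\xi - \xi P_e}^2 \in \B$.
Their product over all $e \in E$ is zero, so one of them is zero.

In the second case, let $d_f := \abs{\xi P_f}^2 \in \B$. By \eqref{eq:adjoint},
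we have $\alpha(d_f) = \sum_e d_e \otimes u_{ef}$. Since $u$ is a magic unitary,
this implies
\[
  \alpha \Big( \sum_{f \in E} d_f^k \Big)
  = \sum_{e, f \in E} d_e^k \otimes u_{ef}
  = \sum_{e \in E} d_e^k \otimes 1
  \qquad \forall k \geq 1.
\]
By ergodicity, all these power sums are constant. Thus, every $d_f$ takes only
finitely many values, and it is constant since $X$ is connected. The function
$\abs{\xi}^2$ is invariant by \eqref{eq:inner} and hence constant as well.
So each $\abs{\xi - \xi P_e}^2 = \abs{\xi}^2 - d_e$ is constant, and one of these
functions has a zero.
\end{proof}

\subsection{Topological manifolds}\label{sec:manifolds}

A manifold inside $\abs{\Gamma}$ could a priori pass from one edge into another.
To exclude this, we need a version of Newman's theorem~\cite{newman31} for the
classes $[x]$, which are not given as the orbits of a group. The next lemma is a
variant of a theorem of Černavskiĭ~\cite{cernavskii64} on finite-to-one open
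maps. We include a proof in the form that we need.

A partition of a space into finite classes $[x]$ of bounded size is called
\textit{balanced} if the uniform probability measure $\mu_x$ on $[x]$ depends
weakly continuously on $x$.

\begin{lemma}\label{lem:newman}
For a balanced partition of a connected manifold $M$, the size of $[x]$ is lower
semicontinuous, and it is constant on a dense open subset.
\end{lemma}
\begin{proof}
Let $m := \dim M$ and let $\pi \colon M \to Y$ be the quotient map. For open
$U \subseteq M$, the function $x \mapsto \mu_x(U)$ is lower semicontinuous with
finitely many values. In particular, $\pi$ is open. Further, if
$U_1, \ldots, U_j$ are disjoint open neighborhoods of the $j$ points of a class
$[z]$, then
\begin{equation}\label{eq:neighborhood}
  \{ x \in M \mid \mu_x(U_1) = \cdots = \mu_x(U_j) = 1/j \}
\end{equation}
is an open union of classes containing $[z]$. It follows that $\pi$ is proper,
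that $Y$ is locally compact and metrizable, that the class size is lower
semicontinuous and that $\pi$ is a covering map on each level set of the class
size. It also follows that averaging over classes preserves locally constant
functions on open unions of classes.

Let $R_k$ be the interior of the set of points with class size $k$. Each $R_k$ is
a union of classes, and the union of all $R_k$ is dense. We show by induction on
the maximal class size that only one $R_k$ is non-empty.

Otherwise, since $M$ is connected, there are $k > l$ and a point
$z \in \overline{R}_k \cap \overline{R}_l$. Choose the sets $U_i$ for $[z]$ such
that $U_1$ is a chart around $z$. Intersecting with $U_1$ gives a balanced
partition of the part of \eqref{eq:neighborhood} in $U_1$, in which all sizes are
divided by $j$. The connected component $M'$ of $z$ in this part is a union of
classes, since the average of its indicator function is locally constant and
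equals $1$ at $z$. If $j > 1$, then $M'$ contradicts the induction hypothesis.
Thus, the closures of two different sets $R_k$ can only meet in points of class
size $1$. Replacing $M$ by $M'$, we may also assume that $M$ is oriented.

Let $W$ consist of the points of $\overline{R}_k$ with class size at least $2$.
By the previous paragraph, $W$ is an open union of classes, all of whose boundary
points have class size $1$. Hence, the partition stays balanced if we split all
classes outside of $W$ into single points. We do so and keep the notation
$\pi \colon M \to Y$.

We have $H^m_c(M \setminus W; \Z) = 0$ by (T2). The set $W \setminus R_k$ is
nowhere dense, and it is a countable union of compact sets on which $\pi$ is
injective. So $\dim \pi(W \setminus R_k) < m$ by (T3). Two applications of (T1)
show that $H^m_c(\pi(R_k); \Z) \to H^m_c(Y; \Z)$ is surjective. Since $\pi(R_k)$
is a manifold, $H^m_c(Y; \Z)$ is generated by the classes of balls
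$D \subseteq \pi(R_k)$ which are evenly covered by $k$ sheets. On the other hand,
a ball in $R_l$ shows that
\[
  \pi^* \colon H^m_c(Y; \Z) \to H^m_c(M; \Z) = \Z
\]
is surjective.

Averaging over classes splits the direct image of the constant sheaf as
$\pi_* \R = \R \oplus \mathcal{K}$. Since $\pi$ is proper with finite fibers,
\[
  \R = H^m_c(M; \R) = H^m_c(Y; \R) \oplus H^m_c(Y; \mathcal{K}).
\]
The first summand is non-zero, so the second one vanishes. Let $D$ be a ball as
above and let $\omega_1, \ldots, \omega_k$ be the lifts of its class to the
sheets. The differences $\omega_i - \omega_{i'}$ belong to
$H^m_c(D; \mathcal{K})$, so they vanish in $H^m_c(M; \R)$. Hence, $\pi^*$ maps
the class of $D$ to $\pm k$. Since $k \geq 2$, this contradicts the surjectivity
of $\pi^*$.
\end{proof}

We now return to the setting of Lemma~\ref{lem:classes}, where classes may be
infinite.

\begin{proposition}\label{prop:newman}
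Let $v$ be as in Section~\ref{sec:vectors} and let $\varphi$ be an idempotent
state on $C_r(G)$. Let $M \subseteq \Cl(v)$ be a closed connected topological
manifold with $[x] \subseteq M$ for all $x \in M$. If $[x] = \{x\}$ holds on a
non-empty open subset of $M$, then it holds on all of $M$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:classes}, the sets $[x]$ partition $M$, and two classical
vectors $x$, $y$ lie in the same class exactly if $\mu_x$ and $\mu_y$ have the
same moments. These moments are polynomials in $x$ and $y$ respectively. By
Hilbert's basis theorem, it suffices to compare finitely many of them. Thus,
there is a polynomial map $F \colon \Cl(v) \to \R^N$ with $[x] = F^{-1}(F(x))$
for all $x \in M$. By (A2), the finite classes have bounded size.

The measure $\mu_x$ depends weakly continuously on $x$, and it gives the same
mass to all points of $[x]$. Hence, it is uniform if $[x]$ is finite, while an
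infinite class has no isolated points. The union $C$ of the finite classes is
closed, because a weak limit of measures supported on at most $d$ points is again
supported on at most $d$ points.

Suppose that $C \neq M$ and let $m := \dim M$. Let $q \colon M \to Y$ collapse
each connected component of each class to a point. This is the monotone factor of
$F|_M$, so $Y$ is compact and metrizable. Since $q$ is injective on $C$, we have
$H^m_c(q(C); \Z/2) = 0$ by (T2).

Next, we bound the dimension of $Y \setminus q(C)$. Consider a set $S$ as in (A2)
which meets $F(M \setminus C)$. Then $\Phi_S$ has no isolated points, so each of
its finitely many components contains an arc. For compact
$K \subseteq S \cap F(M)$, the space $K \times [0,1]$ therefore embeds into
$F^{-1}(K) \subseteq M$, which gives $\dim K < m$ by (T3). The space
$Y \setminus q(C)$ is a countable union of sets $q(K \times \{p\})$ with
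$p \in \Phi_S$, and each of them is homeomorphic to $K$. So it has dimension less
than $m$, and (T1) yields $H^m_c(Y; \Z/2) = 0$.

By assumption, there is an open ball $D \subseteq M$ whose classes are single
points. It is mapped homeomorphically onto an open subset of $Y$ with preimage
$D$. So the isomorphism $H^m_c(D; \Z/2) \to H^m_c(M; \Z/2)$ factors through
$H^m_c(Y; \Z/2)$, which is a contradiction.

Thus, $C = M$ and the partition is balanced. By Lemma~\ref{lem:newman}, the class
size equals $1$ on a dense set, and hence everywhere by lower semicontinuity.
\end{proof}

It remains to find an idempotent state which fixes a given edge. We obtain it
from the correspondence between idempotent states and coideal subalgebras,
see~\cite{franz09}.

\begin{theorem}\label{thm:manifold}
Let a compact quantum group $G$ have a faithful action of finite type on a closed
connected topological manifold $M$. Then $G$ is a compact Lie group.
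\end{theorem}
\begin{proof}
Choose a linearization $(\xi, v)$ with $\xi$ injective, and identify $M$ with
$\xi(M) \subseteq \Cl(v)$. Since polynomials are dense in $C(M)$ and the action
is faithful, the entries of $v$ generate $\OO(G)$. We use the notation from the
proof of Theorem~\ref{thm:classical-vectors}. The finitely many closed sets
$M \cap L_e$ cover $M$, so we can fix $e$ such that $M \cap L_e$ has interior
points in $M$.

The algebra $\NN_e$ is a right subcomodule of $\OO(G)$. Now, $\OO(G)$ is the
orthogonal direct sum of its isotypic components, which are finite-dimensional
unitary comodules. Hence, there is an orthogonal projection
$\Theta \colon \OO(G) \to \NN_e$ with respect to $\norm{\cdot}_2$, and it
satisfies $\Delta \circ \Theta = (\Theta \otimes \id) \circ \Delta$. Since $h$ is
a trace, $\Theta$ is the restriction of the trace-preserving conditional
expectation onto the von Neumann algebra generated by $\NN_e$. So it extends to a
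positive unital map $C_r(G) \to \overline{\NN}_e$.

Apply Lemma~\ref{lem:classes} to the Haar state and $n$ copies of $v$. It shows
that $P_e = \varepsilon(P_e v)$ lies in the joint spectrum of $P_e v$ in
$C_r(G)$. Thus, $\varepsilon|_{\NN_e}$ extends to a character of
$\overline{\NN}_e$, and $\varphi := \varepsilon \circ \Theta$ is a state on
$C_r(G)$. On $\OO(G)$, we have
\[
  (\varphi \otimes \id) \circ \Delta
  = (\varepsilon \otimes \id) \circ \Delta \circ \Theta = \Theta,
  \qquad
  (\varphi \otimes \varphi) \circ \Delta = \varphi \circ \Theta = \varphi.
\]

Consider the classes of this idempotent state. By Lemma~\ref{lem:linearize}, we
have $[x] \subseteq M$ for all $x \in M$. For $x \in L_e$ and every polynomial
$f$, we have $f(xv) \in \NN_e$, so that $\varphi(f(xv)) = f(x)$ and
$[x] = \{x\}$. By Proposition~\ref{prop:newman}, the same holds for all
$x \in M$. In particular, $x \varphi(v) = x$ for all $x \in M$. Since $M$ spans
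$\R^n$, we get $\varphi(v) = 1$ and
\[
  \Theta(v) = \varphi(v) v = v.
\]
Hence, all entries of $v$ lie in the commutative algebra $\NN_e$, and $G$ is a
closed subgroup of $O_n$.
\end{proof}

\begin{remark}
A smooth action on a closed manifold is algebraic on a Fréchet dense subalgebra
of $C^\infty(M)$, see~\cite{goswami18}. Since embeddings are stable under
$C^1$-small perturbations, it is of finite type. So Theorem~\ref{thm:manifold}
gives a new proof of the main result of~\cite{goswami20} for closed manifolds.
For a classical compact group acting faithfully on $M$, being of finite type is
equivalent to being a Lie group, by results of Mostow~\cite{mostow57a, mostow57b}.
\end{remark}

\section{Link to quantum symmetries of classical graphs}\label{sec:graphs}

\noindent In this section, we answer the question of Faroß. In~\cite{faross24}, a
hypergraph $\Gamma$ consists of finite sets $V$ and $E$ together with a source
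set and a range set in $V$ for every edge. These are encoded by incidence
matrices $A_s, A_r \in \{0,1\}^{V \times E}$. Its quantum automorphism group
$\Aut^+(\Gamma)$ is generated by magic unitaries $u_V$ and $u_E$ with
$A_s u_E = u_V A_s$ and $A_r u_E = u_V A_r$.

Recall also that Banica's quantum group of a graph $Y$ is generated by a magic
unitary which commutes with the adjacency matrix. For $\AutBichon(Y)$, one
requires in addition that the rows of any two adjacent vertices commute
entrywise.

Let $V \subseteq \Z_2^5$ be the set of vectors of even weight, and join two of
them if their difference has weight $4$. This is the Clebsch graph, or folded
$5$-cube. Let $A$ be its adjacency matrix, and let $\Gamma$ be the hypergraph
with $E = V$, $A_s = 1$ and $A_r = A$. Then $u := u_V = u_E$, and
$G := \Aut^+(\Gamma)$ is Banica's quantum group of the Clebsch graph.

Schmidt~\cite{schmidt20} showed that $G = SO_5^{-1}$. This quantum group is a
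cocycle twist of $SO_5$ along its diagonal subgroup $\Z_2^4$. The commutation
factor of the cocycle is the bicharacter $\beta$ which is given on the diagonal
characters $t_1, \ldots, t_5$ by $\beta(t_i, t_i) = 1$ and $\beta(t_i, t_j) = -1$
for $i \neq j$.

\begin{lemma}\label{lem:clebsch}
Every finite set with an ergodic action of $G$ is a point or equivariantly
isomorphic to $V$. Further, the scalar matrices commuting with $u$ are spanned by
$1$, $A$ and the all-ones matrix.
\end{lemma}
\begin{proof}
Let $X$ be such a set with more than one point. Untwisting $C(X)$ gives a
finite-dimensional $C^*$-algebra $B$ with an ergodic action of $SO_5$, and $B$
determines $X$. Since $C(X)$ is commutative, elements $a, b \in B$ which are
homogeneous of degrees $s$ and $t$ satisfy $ab = \beta(s,t) \, ba$. Since $SO_5$
is connected, we have $B = \End(W)$ for a non-trivial irreducible unitary
representation $W$ of $\mathfrak{so}_5$.

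Let $E_{ij} \in B$ be the images of the standard generators of
$\mathfrak{so}_5$. Then $E_{ij}$ has degree $t_i t_j$, so $E_{12}$ anticommutes
with every $T \in \{E_{1k}, E_{2k} \mid k \geq 3\}$. From
$[E_{12}, [E_{12}, T]] = -T$, we obtain
\[
  (4 E_{12}^2 + 1) \, T = 0.
\]
The ranges of these operators $T$ span $W$, because they are skew-adjoint and
generate the image of the Lie algebra. Hence, $E_{12}^2 = -1/4$. Thus, the highest
weight of $W$ is $(\frac12, \frac12)$, and $W$ is the spin representation. This
determines $X$, and it applies in particular to $X = V$. Finally, $\End(W)$ is
the sum of three inequivalent irreducible representations, of dimensions $1$, $5$
and $10$. So the scalar matrices commuting with $u$ form a space of dimension $3$.
\end{proof}

\begin{theorem}\label{thm:not-bichon}
The quantum group $G = \Aut^+(\Gamma)$ is not isomorphic to $\AutBichon(Y)$ for
any simple or directed graph $Y$.
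\end{theorem}
\begin{proof}
Assume that $G = \AutBichon(Y)$. By Lemma~\ref{lem:clebsch}, the vertex set of
$Y$ consists of fixed points and of at least one copy of $V$, and $G$ acts on
every copy by $u$. In the adjacency matrix of $Y$, the blocks which involve a
fixed point are constant. Every other block is the indicator matrix of a union of
the following three relations on $V$: being equal, being adjacent, and being
distinct and non-adjacent.

If only equality occurs, then every permutation of $V$, applied to all copies at
once, is an automorphism of $Y$. Then every permutation matrix is the image of
$u$ under a character, which contradicts $Au = uA$. So one of the other two
relations occurs. By Bichon's condition, $u_{xx}$ and $u_{yy}$ commute for all
pairs $(x,y)$ in this relation.

We use the disjoint automorphisms from~\cite{schmidt20} to rule this out.
Let $\sigma$ exchange the first two coordinates, and let $\tau$ be $\sigma$
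followed by the addition of $(1,1,0,0,0)$. These automorphisms of the Clebsch
graph have the complementary supports $V_\sigma = \{x_1 \neq x_2\}$ and
$V_\tau = \{x_1 = x_2\}$. Regard them as permutation matrices and choose
non-commuting projections $p$ and $q$. Then
\[
  \sigma \otimes p + \tau \otimes q + 1 \otimes (1 - p - q)
\]
is a magic unitary which commutes with $A$. Its diagonal entries are $1 - p$ on
$V_\sigma$ and $1 - q$ on $V_\tau$. Hence, $u_{xx}$ and $u_{yy}$ do not commute
for $x \in V_\sigma$ and $y \in V_\tau$. The Clebsch graph is connected and has
degree $5$, while $\abs{V_\tau} = 8$. So $V_\sigma \times V_\tau$ contains both
adjacent and non-adjacent pairs, which is a contradiction.
\end{proof}

\section{Open questions}\label{sec:questions}

\noindent The most obvious problem left by our results concerns the finiteness
assumption for manifolds.

\begin{question}
Is every compact quantum group which acts faithfully on a closed connected
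topological manifold classical?
\end{question}

A positive answer would include a case of the Hilbert-Smith problem. Indeed,
suppose that the $p$-adic integers act faithfully on such a manifold and fix an
open ball pointwise. Then the free product of two copies of this group is not
classical, and it acts faithfully on the connected sum of two copies of the
manifold.

Further, Lemma~\ref{lem:quadratic} uses the positivity of the Haar state, whereas
the theorem of Etingof-Walton is purely algebraic.

\begin{question}
Let a cosemisimple complex Hopf algebra with involutive antipode coact on a
commutative domain, such that the coefficients generate it as a Hopf algebra.
Must it be commutative?
\end{question}

\end{document}
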